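\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\title{Transcendental simplicial volumes by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Heuer and L\"oh that
  transcendental simplicial volumes of closed $4$-manifolds accumulate
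  at zero. Closed hyperbolic $4$-manifolds have transcendental
  simplicial volume, and an elementary construction shows that, from
  dimension~$4$ on, a simplicial volume can be divided by any positive
  integer.
\end{abstract}

\section{Introduction}

For a space~$X$ and a class~$\alpha \in H_d(X;\R)$, let $\|\alpha\|_1$
be the infimum of the $\ell^1$-norms of the singular cycles
representing~$\alpha$. Continuous maps do not increase this semi-norm.
The simplicial volume of an oriented closed connected manifold~$M$
is~$\|M\| := \|[M]_\R\|_1$~\cite{Gromov}, and $\SV(d)$ denotes the set
of its values in dimension~$d$.

Heuer and L\"oh proved that $\SV(d)$ is dense in~$\R_{\geq 0}$ whenever
$d \geq 4$ and that all non-negative rationals belong
to~$\SV(4)$~\cite{HLspectrum}. They then established the following
result, for which we give a new proof.

\begin{theorem}[{\cite[Theorem~A]{HLtrans}}]\label{theorem:main}
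  Let $\varepsilon > 0$. Then some oriented closed connected
  $4$-manifold has a simplicial volume that lies in~$(0,\varepsilon)$
  and is transcendental over~$\Q$.
\end{theorem}

The original proof starts from Calegari's computation of stable
commutator length in a central extension
of~$\SL_2(\Z[1/2])$~\cite[Example~5.38]{Calegari}. It shows that the
second real homology of this group vanishes and then converts stable
commutator lengths into simplicial
volumes~\cite[Theorem~F]{HLspectrum}. The conversion involves doubling
the group and an exact formula for the semi-norm of a product with a
surface, which extends work of Bucher~\cite{Bucher}. Fournier-Facio and
Lodha~\cite{FFL} obtained further values, both transcendental and
irrational algebraic, by applying this strategy to other groups acting
on the circle.

None of these steps is needed here, because we treat transcendence and
smallness separately. One transcendental value is supplied by classical
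hyperbolic geometry. Smallness follows from a general property
of~$\SV(d)$:

\begin{theorem}\label{theorem:scaling}
  Let $d \geq 4$, let $N$ be an oriented closed connected $d$-manifold,
  and let $q \in \Q_{>0}$. Then there is an oriented closed connected
  smooth $d$-manifold~$M$ with~$\|M\| = q \cdot \|N\|$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{theorem:main}}

We prove the following more precise statement.

\begin{theorem}\label{theorem:explicit}
  The number
  \[ \omega := \frac{\pi}{2\pi - 5 \arccos(1/3)} = 24.46\dots \]
  is transcendental, and $\SV(4)$ contains~$q \cdot \omega$ for
  every~$q \in \Q_{>0}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{theorem:explicit} and~\ref{theorem:main}]
  The number~$\omega$ is transcendental by
  Proposition~\ref{prop:trans}. Let $N$ be an oriented closed connected
  hyperbolic $4$-manifold; such manifolds exist~\cite{Borel,Davis}. By
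  Proposition~\ref{prop:hyp}, $\|N\|$ is a positive integer multiple
  of~$\omega$. Theorem~\ref{theorem:scaling} now gives
  $\Q_{>0} \cdot \omega \subset \SV(4)$. For
  Theorem~\ref{theorem:main}, choose $q < \varepsilon/\omega$.
\end{proof}

\subsection*{Proof of Theorem~\ref{theorem:scaling}}

A real homology class is \emph{integral} if it comes from homology with
$\Z$-coefficients. The new step is that semi-norms of integral classes
can be divided:

\begin{theorem}\label{theorem:division}
  Let $d, m \in \N_{>0}$, let $X$ be a finite connected CW-complex, and
  let $\alpha \in H_d(X;\R)$ be integral. Then there are a finite
  connected CW-complex~$Y$ and an integral class~$\beta \in H_d(Y;\R)$
  with~$\|\beta\|_1 = \|\alpha\|_1/m$.
\end{theorem}

The space~$Y$ is the mapping torus of the cyclic shift on~$X^{dm}$. The
diagonal map~$X \to Y$ preserves the semi-norm of~$\alpha$ and makes
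$\alpha$ divisible by~$m$. We return from classes to manifolds by the
standard realisation procedure (Proposition~\ref{prop:real}): for
each~$d \geq 4$ there is a~$K_d \in \N_{>0}$, with $K_4 = 1$, such that
$K_d$ times the semi-norm of any integral $d$-class of a finite
connected CW-complex is the simplicial volume of a smooth $d$-manifold.

\begin{proof}[Proof of Theorem~\ref{theorem:scaling}]
  Write $q = a/b$ with~$a,b \in \N_{>0}$. The manifold~$N$ is homotopy
  equivalent to a finite CW-complex~$X$. (For smooth~$N$, which is all
  that Theorem~\ref{theorem:main} needs, take a triangulation; for the
  general case see~\cite{KS}.) Apply Theorem~\ref{theorem:division} to
  the class corresponding to~$a \cdot [N]_\R$, with $m := b \cdot K_d$.
  This gives an integral class of semi-norm~$q \cdot \|N\|/K_d$, to
  which we apply Proposition~\ref{prop:real}.
\end{proof}

\begin{rmk}[related results]
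  Theorem~\ref{theorem:scaling} also reproves the two results
  of~\cite{HLspectrum} quoted at the beginning. For density, start from
  any hyperbolic manifold. For the rationals, start from the product of
  two surfaces of genus~$2$, which has simplicial
  volume~$24$~\cite{Bucher}.

  Heuer and L\"oh prove two further statements that we do not reprove:
  the numbers in~\cite[Theorem~B]{HLtrans} are not simplicial volumes,
  and the values in~\cite[Theorem~C]{HLtrans} include an infinite
  family that is linearly independent over the algebraic numbers. The
  latter values contain an integer factor~$K$, which
  Theorem~\ref{theorem:scaling} removes.
\end{rmk}

\begin{rmk}[sources of the method]
  Spreading a group over many commuting conjugates is a known way to
  prove vanishing of stable commutator length and of bounded
  cohomology~\cite{Kotschick,FFL}; Theorem~\ref{theorem:division} can be
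  viewed as an exact version for finitely many copies. Counting orbits
  of the shift on K\"unneth components is familiar from the construction
  of Steenrod's reduced powers~\cite{Steenrod}. The formulae in
  Section~\ref{sec:trans} are classical, and the realisation step is the
  one used in~\cite[Theorem~3.1]{CL} and~\cite[Theorem~8.1]{HLspectrum}.
\end{rmk}

\subsection*{Organisation of this article}

Section~\ref{sec:trans} deals with~$\omega$ and hyperbolic
$4$-manifolds. Theorem~\ref{theorem:division} is proved in
Section~\ref{sec:division}, and Section~\ref{sec:real} contains the
passage from classes to manifolds.

\section{A transcendental simplicial volume}\label{sec:trans}

Throughout this section, $\theta := \arccos(1/3)$ is the dihedral angle
of the regular Euclidean tetrahedron. Thus
$\omega = 1/(2 - 5\theta/\pi)$.

\subsection{Transcendence}

\begin{thm}[Gelfond--Schneider~{\cite[Chapter~10]{Niven}}]\label{thm:GS}
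  If $a \notin \{0,1\}$ and $b \notin \Q$ are algebraic numbers, then
  all values of~$a^b$ are transcendental.
\end{thm}

\begin{prop}\label{prop:trans}
  The number~$\omega$ is transcendental.
\end{prop}
\begin{proof}
  If $\theta/\pi$ were rational, then $e^{i\theta}$ would be a root of
  unity and $2/3 = e^{i\theta} + e^{-i\theta}$ would be an algebraic
  integer. So $\theta/\pi$ is irrational. The algebraic
  number~$e^{i\theta} = (1 + 2\sqrt2\, i)/3$ is a value
  of~$(-1)^{\theta/\pi}$. By Theorem~\ref{thm:GS}, $\theta/\pi$ is
  transcendental, and hence so is~$\omega$.
\end{proof}

\subsection{Hyperbolic $4$-manifolds}

Let $v_4$ be the volume of the regular ideal hyperbolic $4$-simplex. We
use three textbook facts~\cite[Chapter~11]{Ratcliffe}.

\begin{thm}\label{thm:classical}
  Let $N$ be an oriented closed connected hyperbolic $4$-manifold and
  let $S$ be a compact hyperbolic $4$-simplex.
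  \begin{enumerate}
  \item \textup{(Gromov, Thurston, Haagerup--Munkholm~\cite{Gromov,Thurston,HM})}
    $\|N\| = \vol(N)/v_4$.
  \item \textup{(Gauss--Bonnet)} $\vol(N) = \frac{4\pi^2}{3} \cdot \chi(N)$.
  \item \textup{(Poincar\'e's angle sum formula)}
    $\vol(S) = \frac{4\pi^2}{3} \cdot \sum_F (-1)^{\dim F} w(F)$.
    The sum runs over all non-empty faces~$F$, including~$S$, and
    $w(F)$ is the fraction of a small ball around a relative interior
    point of~$F$ that lies in~$S$.
  \end{enumerate}
\end{thm}

\begin{prop}\label{prop:hyp}
  Every oriented closed connected hyperbolic $4$-manifold~$N$ satisfies
  $\chi(N) > 0$ and $\|N\| = 2\chi(N) \cdot \omega$.
\end{prop}
\begin{proof}
  We recall how $v_4$ is computed. A regular compact $4$-simplex with
  dihedral angle~$\varphi$ has $5$~facets with~$w = 1/2$ and
  $10$~triangles with~$w = \varphi/(2\pi)$. It has $10$~edges
  with~$w = (3\varphi - \pi)/(4\pi)$, because the link of an edge is a
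  spherical triangle with three angles~$\varphi$.

  Let such simplices increase to the regular ideal simplex. The angles
  between edges tend to~$0$, and so do the five vertex terms. Moreover,
  $\varphi$ tends to~$\theta$, because a small horosphere centred at an
  ideal vertex meets the ideal simplex in a regular Euclidean
  tetrahedron. In the limit, the angle sum formula reads
  \[ \frac{3}{4\pi^2} \cdot v_4
     = -10 \cdot \frac{3\theta - \pi}{4\pi}
       + 10 \cdot \frac{\theta}{2\pi} - \frac52 + 1
     = 1 - \frac{5\theta}{2\pi}
     = \frac1{2\omega}.
  \]
  The first two parts of Theorem~\ref{thm:classical} now give both
  claims.
\end{proof}

\section{Solving the division problem}\label{sec:division}

\begin{setup}\label{setup}
  Let $d$, $m$, $X$, $\alpha$ be as in Theorem~\ref{theorem:division}
  and put~$n := d \cdot m$. Let $\Delta \colon X \to X^n$ be the
  diagonal and let $\tau(x_1,\dots,x_n) := (x_2,\dots,x_n,x_1)$ be the
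  cyclic shift, so that $\tau \circ \Delta = \Delta$. As $\tau$ is
  cellular, the mapping torus
  \[ Y := (X^n \times \R) \big/ \bigl((x,t) \sim (\tau(x), t+1)\bigr) \]
  is a finite connected CW-complex. The inclusion
  $j \colon X^n \to Y$, $x \mapsto [x,0]$, is homotopic
  to~$j \circ \tau$ via~$(x,t) \mapsto [x,-t]$. We consider the class
  \[ \gamma := j_* \Delta_* (\alpha) \in H_d(Y;\R). \]
\end{setup}

\begin{lemma}\label{lem:division}
  In Setup~\ref{setup}, the following hold:
  \begin{enumerate}
  \item We have $\|\gamma\|_1 = \|\alpha\|_1$.
  \item The class~$\gamma/m$ is integral.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{Ad~1.}
  Functoriality gives~$\|\gamma\|_1 \leq \|\alpha\|_1$. Since $\tau^n$
  is the identity, the projection $X^n \times \R/n\Z \to Y$ is an
  $n$-sheeted covering. Let $\pr \colon X^n \times \R/n\Z \to X$ be the
  projection to the first copy of~$X$. Averaging over the $n$~lifts of
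  each singular simplex defines a chain map
  \[ r \colon C_*(Y;\R) \to C_*(X;\R), \qquad
     \sigma \mapsto \frac1n \sum_{\widetilde\sigma \text{ lift of } \sigma}
                    \pr \circ \widetilde\sigma,
  \]
  which does not increase $\ell^1$-norms. If $\rho$ is a singular
  simplex in~$X$, the lifts of~$j \circ \Delta \circ \rho$ are the
  simplices~$(\Delta \circ \rho, k)$ with~$k \in \Z/n\Z$. Hence
  $r(j \circ \Delta \circ \rho) = \rho$. It follows that
  $r_*(\gamma) = \alpha$, and so $\|\alpha\|_1 \leq \|\gamma\|_1$.

  \emph{Ad~2.}
  The K\"unneth theorem gives a decomposition
  \[ H_d(X^n;\R) = \bigoplus_I H_I, \qquad
     H_I := H_{i_1}(X;\R) \otimes \dots \otimes H_{i_n}(X;\R),
  \]
  where $I = (i_1,\dots,i_n)$ ranges over the tuples of non-negative
  integers with sum~$d$. The same decomposition holds for integral
  homology modulo torsion. Therefore, the components~$\delta_I \in H_I$
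  of the integral class~$\Delta_*(\alpha)$ are integral.

  The shift also acts on the tuples~$I$, and
  $\tau_*(H_I) = H_{\tau(I)}$. As $\tau_*$ fixes~$\Delta_*(\alpha)$,
  comparing components shows that $\tau_*(\delta_I) = \delta_{\tau(I)}$.
  Because $j \circ \tau \simeq j$, the integral class~$j_*(\delta_I)$
  depends only on the orbit~$O$ of~$I$. Calling it~$\gamma_O$, we obtain
  \[ \gamma = \sum_O |O| \cdot \gamma_O. \]
  A tuple in~$O$ consists of $n/|O|$ repetitions of a block of
  length~$|O|$. If $s$ is the sum of the entries of this block, then
  $d = s \cdot n/|O|$, that is, $|O| = s \cdot m$. Thus $m$ divides
  every coefficient~$|O|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:division}]
  By Lemma~\ref{lem:division}, we can take~$\beta := \gamma/m$.
\end{proof}

\section{Realisation by manifolds}\label{sec:real}

For completeness, we include the usual surgery argument. It rests on two
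classical theorems.

\begin{thm}[Thom~{\cite[Chapitre~III]{Thom}}]\label{thm:thom}
  For each~$d \geq 4$ there is a~$K_d \in \N_{>0}$, with $K_4 = 1$, with
  the following property. For every finite CW-complex~$Y$ and
  every~$z \in H_d(Y;\Z)$, there are an oriented closed smooth
  $d$-manifold~$M$ and a map~$f \colon M \to Y$
  with~$f_*[M]_\Z = K_d \cdot z$.
\end{thm}

\begin{thm}[Gromov's mapping theorem~{\cite[Section~3.1]{Gromov},
    \cite[Corollary~5.11, Lemma~6.1]{Frigerio}}]\label{thm:mapping}
  A map between finite connected CW-complexes that induces an
  isomorphism of fundamental groups preserves the $\ell^1$-semi-norm of
  every real homology class.
\end{thm}

\begin{prop}\label{prop:real}
  Let $d \geq 4$, let $Y$ be a finite connected CW-complex, and let
  $\beta \in H_d(Y;\R)$ be integral. Then there is an oriented closed
  connected smooth $d$-manifold~$M$ with
  $\|M\| = K_d \cdot \|\beta\|_1$.
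\end{prop}
\begin{proof}
  Theorem~\ref{thm:thom} provides~$f \colon M \to Y$ with
  $f_*[M]_\R = K_d \cdot \beta$. We modify $(M,f)$ within its oriented
  bordism class over~$Y$, which leaves $f_*[M]_\R$ unchanged.

  First, we make $M$ connected by taking the connected sum of its
  components. Next, for each member of a finite generating set
  of~$\pi_1(Y)$, we add a connected summand~$S^1 \times S^{d-1}$, mapped
  through~$S^1$ to that generator. Now $\pi_1(f)$ is surjective.

  Since $\pi_1(M)$ is finitely generated and $\pi_1(Y)$ is finitely
  presented, the kernel of~$\pi_1(f)$ is the normal closure of finitely
  many elements. Represent them by disjoint embedded circles; their
  normal bundles are trivial because $M$ is oriented. For each circle,
  replace a tubular neighbourhood~$S^1 \times D^{d-1}$
  by~$D^2 \times S^{d-2}$. The map~$f$ extends over the trace of these
  surgeries, as the circles are null-homotopic in~$Y$. Because
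  $d \geq 4$, removing the neighbourhoods does not change the
  fundamental group, and gluing in the new pieces kills exactly the
  kernel.

  So we may assume that $\pi_1(f)$ is an isomorphism. Then
  Theorem~\ref{thm:mapping} shows that
  $\|M\| = \|f_*[M]_\R\|_1 = K_d \cdot \|\beta\|_1$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Borel} A.~Borel. Compact Clifford--Klein forms of symmetric
  spaces. \emph{Topology} 2 (1963), 111--122.

\bibitem{Bucher} M.~Bucher-Karlsson. The simplicial volume of closed
  manifolds covered by~$\mathbb{H}^2 \times \mathbb{H}^2$.
  \emph{J.~Topol.} 1 (2008), 584--602.

\bibitem{Calegari} D.~Calegari. \emph{scl}. MSJ Memoirs~20,
  Mathematical Society of Japan, 2009.

\bibitem{CL} D.~Crowley, C.~L\"oh. Functorial seminorms on singular
  homology and (in)flexible manifolds. \emph{Algebr. Geom. Topol.} 15
  (2015), 1453--1499.

\bibitem{Davis} M.\,W.~Davis. A hyperbolic $4$-manifold. \emph{Proc.
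  Amer. Math. Soc.} 93 (1985), 325--328.

\bibitem{FFL} F.~Fournier-Facio, Y.~Lodha. Second bounded cohomology of
  groups acting on $1$-manifolds and applications to spectrum problems.
  \emph{Adv. Math.} 428 (2023); arXiv:2111.07931.

\bibitem{Frigerio} R.~Frigerio. \emph{Bounded Cohomology of Discrete
  Groups}. Math. Surveys Monogr.~227, AMS, 2017.

\bibitem{Gromov} M.~Gromov. Volume and bounded cohomology. \emph{Publ.
  Math. IH\'ES} 56 (1982), 5--99.

\bibitem{HM} U.~Haagerup, H.\,J.~Munkholm. Simplices of maximal volume
  in hyperbolic $n$-space. \emph{Acta Math.} 147 (1981), 1--11.

\bibitem{HLspectrum} N.~Heuer, C.~L\"oh. The spectrum of simplicial
  volume. \emph{Invent. Math.} 223 (2021), 103--148.

\bibitem{HLtrans} N.~Heuer, C.~L\"oh. Transcendental simplicial volumes.
  \emph{Ann. Inst. Fourier} 74 (2024); arXiv:1911.06386.

\bibitem{KS} R.\,C.~Kirby, L.\,C.~Siebenmann. On the triangulation of
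  manifolds and the Hauptvermutung. \emph{Bull. Amer. Math. Soc.} 75
  (1969), 742--749.

\bibitem{Kotschick} D.~Kotschick. Stable length in stable groups. In
  \emph{Groups of Diffeomorphisms}, Adv. Stud. Pure Math.~52 (2008),
  401--413.

\bibitem{Niven} I.~Niven. \emph{Irrational Numbers}. Carus Math.
  Monogr.~11, MAA, 1956.

\bibitem{Ratcliffe} J.\,G.~Ratcliffe. \emph{Foundations of Hyperbolic
  Manifolds}, second edition. Grad. Texts in Math.~149, Springer, 2006.

\bibitem{Steenrod} N.\,E.~Steenrod, D.\,B.\,A.~Epstein.
  \emph{Cohomology Operations}. Ann. of Math. Stud.~50, Princeton
  University Press, 1962.

\bibitem{Thom} R.~Thom. Quelques propri\'et\'es globales des
  vari\'et\'es diff\'erentiables. \emph{Comment. Math. Helv.} 28 (1954),
  17--86.

\bibitem{Thurston} W.\,P.~Thurston. \emph{The Geometry and Topology of
  Three-Manifolds}, Chapter~6. Lecture notes, Princeton, 1979.

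\end{thebibliography}}

\end{document}
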